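\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\os}{\mathbin{\overline{\ast}}}
\newcommand{\us}{\mathbin{\underline{\ast}}}
\newcommand{\tri}{\mathbin{\triangleleft}}
\newcommand{\Col}[2]{\mathrm{Col}_{#1}(#2)}
\newcommand{\Qdl}[1]{\mathcal{Q}(#1)}
\newcommand{\C}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Biquandle colorings via automorphisms on regions]
{Quandle and biquandle colorings\\ via automorphisms on regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every biquandle has an associated quandle. Ishikawa and Tanaka constructed a bijection between the colorings of a classical or surface link diagram by these two structures. We give a short, self-contained proof of their theorem. Each region of the diagram is colored by an automorphism of the quandle, and the biquandle color of a semi-arc is obtained by applying the adjacent automorphism to its quandle color. Bijectivity is proved on the given diagram, without deforming it. Compatibility with Reidemeister and Roseman moves and the comparison of cocycle invariants follow directly.
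\end{abstract}

\maketitle

\section{Introduction}

Quandles \cite{joy,mat} are used to color the arcs of an oriented link diagram, with the color of a strand changing only at its undercrossings. Biquandles \cite{fjk} allow a change at the overcrossings too. For classical links this freedom produces no new coloring numbers: a biquandle $X$ has an associated quandle $\Qdl{X}$ on the same set, and the $X$-colorings of any diagram correspond bijectively to its $\Qdl{X}$-colorings.

Several proofs are known. Ishikawa \cite{is} reconstructs the fundamental biquandle of a link from its fundamental quandle. A shorter route, explained in \cite[Section~4]{leb}, uses the guitar map \cite{sol,lyz,lv1} to conjugate the two braid group actions on $X^n$. To pass from closed braids to arbitrary diagrams, it then needs Alexander's theorem and the invariance of both kinds of colorings under Reidemeister moves. Ishikawa and Tanaka \cite[Theorem~3.1]{it} give an explicit bijection for every diagram, which is moreover compatible with Reidemeister moves. In one direction they double the diagram and separate the two copies by an isotopy, and in the other they move each semi-arc to the unbounded region. Related correspondences appear in \cite{bgpr,mur,nik}.

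In this paper we reprove the theorem of Ishikawa and Tanaka, for arbitrary biquandles and with the same bijection (Theorems~\ref{thm:main} and~\ref{thm:surface}). The proof of bijectivity uses no braids, no Reidemeister moves, and no groups or biquandles given by presentations. Its only topological input is that the plane is simply connected.

Here is the idea. We color the regions by automorphisms of $\Qdl{X}$. Passing from a region colored $g$ across a semi-arc with biquandle color $x$, we compose $g$ with the map $z\mapsto z\os x$. The quandle color of that semi-arc is the element $a$ with
\[
x=g(a).
\]
Since $g$ is a permutation of $X$, the rule for the regions can be expressed through $x$ or through $a$. Either kind of coloring therefore determines the region colors, and these convert it into the other kind. For an Alexander biquandle, where $z\os x=sz$, this is the familiar rescaling by powers of $s$ according to the Alexander numbering.

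The closest earlier argument is the algebraic description of the bijection in \cite[Section~4]{it}. There the regions are colored by elements of the two associated groups, and the colors are converted by a map $\psi$ defined recursively on words. For the well-definedness of $\psi$ and its main identity, the reader is referred to arguments in \cite{is}. We keep the idea of using region colors. Our change is to take them in one concrete group for both kinds of colorings, so that $\psi$ becomes evaluation and no recursion has to be justified. The action $\tri$ that makes this possible is modeled on the addition in the permutation skew brace of a Yang--Baxter solution; see \cite{sol} and \cite[Section~3.1]{bac}. The two preparatory Lemmas~\ref{lem:region} and~\ref{lem:basic} are known, and we include their proofs.

Section~\ref{sec:def} fixes the definitions, and Section~\ref{sec:corr} proves the theorem. Sections~\ref{sec:ci} and~\ref{sec:surface} apply the same argument to cocycle invariants and to surface links.

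\section{Definitions}\label{sec:def}

\subsection{(Bi)quandles}
A \emph{quandle} is a set with a binary operation $\ast$ such that $a\ast a=a$ for all $a$, and such that every map $a\mapsto a\ast b$ is a bijection preserving $\ast$.

A \emph{biquandle} is a set $X$, possibly infinite, with binary operations $\us$ and $\os$ subject to the following conditions for all $x,y,z\in X$.
\begin{enumerate}
\item[(BQ1)] $x\us x=x\os x$.
\item[(BQ2)] The maps $w\mapsto w\us x$ and $w\mapsto w\os x$ are bijections of $X$, and the map $H\colon(u,v)\mapsto(v\os u,\,u\us v)$ is a bijection of $X\times X$.
\item[(BQ3)] The three exchange laws hold:
\begin{align}
(x\us y)\us(z\us y)&=(x\us z)\us(y\os z),\tag{a}\\
(x\os y)\os(z\os y)&=(x\os z)\os(y\us z),\tag{b}\\
(x\us y)\os(z\us y)&=(x\os z)\us(y\os z).\tag{c}
\end{align}
\end{enumerate}
We always view a quandle as a biquandle by setting $a\us b=a\ast b$ and $a\os b=a$.

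\subsection{(Bi)quandle colorings}
Let $D\subset\R^2$ be a diagram of an oriented link. Its \emph{semi-arcs} are the pieces obtained by cutting both strands at every crossing. Its \emph{regions} are the components of the complement of the underlying curves, and $R_\infty$ is the unbounded one. The orientation gives each semi-arc $\sigma$ a normal direction, pointing from a region $\sigma^-$ to a region $\sigma^+$.

At a crossing, both normals point out of exactly one quadrant. Let $\sigma_1$ and $\sigma_2$ be the under and over semi-arcs bounding this quadrant, and let $\sigma_3$ and $\sigma_4$ be their respective continuations (Figure~\ref{fig:crossing}). For either sign of the crossing,
\begin{equation}\label{eq:quadrants}
\sigma_1^-=\sigma_2^-,\qquad \sigma_3^-=\sigma_2^+,\qquad
\sigma_4^-=\sigma_1^+,\qquad \sigma_3^+=\sigma_4^+ .
\end{equation}

\begin{figure}[ht]
\begin{tikzpicture}
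\draw[thick] (-1.7,0)--(1.7,0);
\draw[thick] (0,-1.2)--(0,-0.15);
\draw[thick] (0,0.15)--(0,1.2);
\draw[->] (1.3,0)--(1.3,0.35);
\draw[->] (0,0.9)--(0.35,0.9);
\node[below] at (0,-1.2) {$\sigma_1$};
\node[left] at (-1.7,0) {$\sigma_2$};
\node[above] at (0,1.2) {$\sigma_3$};
\node[right] at (1.7,0) {$\sigma_4$};
\node at (-0.9,-0.6) {$p$};
\node at (0.9,-0.6) {$p\cdot\C(\sigma_1)$};
\node at (-0.9,0.6) {$p\cdot\C(\sigma_2)$};
\end{tikzpicture}
\caption{Semi-arcs, normals and region colors at a crossing}\label{fig:crossing}
\end{figure}

An \emph{$X$-coloring} of $D$ is a map $\C$ from the semi-arcs to $X$ such that
\begin{equation}\label{eq:coloring}
\C(\sigma_3)=\C(\sigma_1)\us\C(\sigma_2),\qquad
\C(\sigma_4)=\C(\sigma_2)\os\C(\sigma_1)
\end{equation}
at every crossing. We write $\Col{X}{D}$ for the set of $X$-colorings. For a quandle, the second equation says that $\C$ is constant along arcs, so we recover the usual quandle colorings.

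\subsection{Region colorings}
An \emph{$X$-set} is a set $Y$ with a bijection $p\mapsto p\cdot x$ of $Y$ for each $x\in X$, such that
\begin{equation}\label{eq:xset}
(p\cdot x)\cdot(y\os x)=(p\cdot y)\cdot(x\us y)\qquad(p\in Y,\ x,y\in X).
\end{equation}
For a quandle this reads $(p\cdot a)\cdot b=(p\cdot b)\cdot(a\ast b)$. The following fact underlies the usual definition of shadow colorings; see, for example, \cite{kam}.

\begin{lem}\label{lem:region}
Let $Y$ be an $X$-set, $p_0\in Y$, and $\C\in\Col{X}{D}$. There is a unique map $r$ from the regions to $Y$ such that $r(R_\infty)=p_0$ and $r(\sigma^+)=r(\sigma^-)\cdot\C(\sigma)$ for every semi-arc $\sigma$.
\end{lem}

\begin{proof}
Join $R_\infty$ to a region $R$ by a path that avoids the crossings and is transverse to $D$. Starting from $p_0$, apply $p\mapsto p\cdot\C(\sigma)$ whenever the path crosses a semi-arc $\sigma$ along its normal, and the inverse map whenever it crosses against the normal. The result is the only possible value of $r(R)$, and it remains to see that it does not depend on the path.

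Two paths with the same ends are homotopic in $\R^2$. In a generic homotopy, the sequence of intersections with $D$ changes in only two ways. Either two successive, opposite passages through a semi-arc appear or disappear, or the path sweeps over a crossing. The first change inserts or deletes a bijection followed by its inverse. Up to changes of the first kind, the second exchanges the route through $\sigma_1,\sigma_4$ with the route through $\sigma_2,\sigma_3$. These routes have the same effect by \eqref{eq:coloring} and \eqref{eq:xset}.
\end{proof}

\section{One-to-one correspondence}\label{sec:corr}

Fix a biquandle $X$, and write $\alpha_x(z)=z\os x$. Let $\Qdl{X}$ be the set $X$ with the operation $x\ast y=\alpha_y^{-1}(x\us y)$. Thus $x\ast y$ is characterized by
\begin{equation}\label{eq:star}
(x\ast y)\os y=x\us y .
\end{equation}
Let $G$ be the group of bijections of $X$ that preserve $\ast$, with product $gh=g\circ h$.

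\begin{theorem}[Ishikawa--Tanaka]\label{thm:main}
For every biquandle $X$ and every diagram $D$ of an oriented link, there is a bijection $\Phi\colon\Col{X}{D}\to\Col{\Qdl{X}}{D}$, given explicitly by \eqref{eq:Phi} below. It commutes with the bijections of colorings induced by Reidemeister moves.
\end{theorem}

We first make $G$ into both an $X$-set and a $\Qdl{X}$-set. The theorem then follows by applying Lemma~\ref{lem:region} to each structure.

\subsection{Two actions on the automorphism group}
Law (b) can be written as
\begin{equation}\label{eq:alpha}
\alpha_{y\os x}\,\alpha_x=\alpha_{x\us y}\,\alpha_y .
\end{equation}
The next lemma collects known facts; compare \cite{fjk,sol,lv2}.

\begin{lem}\label{lem:basic}
\textup{(1)} Every $\alpha_z$ lies in $G$, and $\Qdl{X}$ is a quandle.

\textup{(2)} The map $x\mapsto x\os x$ is a bijection of $X$.
\end{lem}

\begin{proof}
(1) Put $w=x\ast y$, so that $w\os y=x\us y$. Then
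\begin{align*}
(w\os z)\os(y\os z)&\overset{\mathrm{(b)}}{=}(w\os y)\os(z\us y)
=(x\us y)\os(z\us y)\overset{\mathrm{(c)}}{=}(x\os z)\us(y\os z),\\
(w\us z)\os(y\us z)&\overset{\mathrm{(c)}}{=}(w\os y)\us(z\os y)
=(x\us y)\us(z\os y)\overset{\mathrm{(a)}}{=}(x\us z)\us(y\us z).
\end{align*}
By \eqref{eq:star}, the two lines say that $\alpha_z$ and $x\mapsto x\us z$ lie in $G$. Hence so does $x\mapsto x\ast z$. Finally, $x\ast x=x$ by (BQ1).

(2) The map is injective because $H(x,x)=(x\os x,\,x\os x)$. Given $z$, choose $x,y$ with $H(x,y)=(z,z)$. Then \eqref{eq:alpha} reads $\alpha_z\alpha_x=\alpha_z\alpha_y$, so $\alpha_x=\alpha_y$ and $y\os y=y\os x=z$.
\end{proof}

For $g\in G$ and $x,a\in X$, define elements of $G$ by
\[
g\cdot x=\alpha_x\,g,\qquad\qquad g\tri a=g\cdot g(a).
\]
Since $g(a\ast b)=g(a)\ast g(b)$, the definitions and \eqref{eq:star} give
\begin{equation}\label{eq:key}
(g\tri b)(a\ast b)=g(a)\us g(b),\qquad\qquad (g\tri a)(b)=g(b)\os g(a).
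\end{equation}

\begin{lem}\label{lem:actions}
$(G,\cdot)$ is an $X$-set, and $(G,\tri)$ is a $\Qdl{X}$-set.
\end{lem}

\begin{proof}
The first assertion is \eqref{eq:alpha}. For the second, put $x=g(a)$ and $y=g(b)$. By \eqref{eq:key} and the first assertion,
\[
(g\tri a)\tri b=(g\cdot x)\cdot(y\os x)=(g\cdot y)\cdot(x\us y)=(g\tri b)\tri(a\ast b).
\]
It remains to solve $g\tri a=h$ uniquely for $g$. The solutions are exactly the maps $g=\alpha_x^{-1}h$ for which $g(a)=x$, that is, for which $h(a)=x\os x$. By Lemma~\ref{lem:basic}(2), there is exactly one such $x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Consider triples $(a,x,g)$, where $a$ and $x$ assign elements $a_\sigma,x_\sigma\in X$ to the semi-arcs and $g$ assigns elements $g_R\in G$ to the regions. Call a triple \emph{matched} if $g_{R_\infty}=\id$ and, for every semi-arc $\sigma$,
\begin{equation}\label{eq:matched}
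x_\sigma=g_{\sigma^-}(a_\sigma),\qquad\qquad
g_{\sigma^+}=g_{\sigma^-}\cdot x_\sigma=g_{\sigma^-}\tri a_\sigma .
\end{equation}
The two expressions for $g_{\sigma^+}$ agree automatically once the first equation holds.

By Lemma~\ref{lem:region} for $(G,\cdot)$, an $X$-coloring $x$ extends to exactly one matched triple: the lemma determines $g$, and the first equation in \eqref{eq:matched} determines $a$. Likewise, by Lemma~\ref{lem:region} for $(G,\tri)$, a $\Qdl{X}$-coloring $a$ extends to exactly one matched triple. So we obtain a bijection $\Phi\colon x\mapsto a$ once we show that, in a matched triple, $x$ is an $X$-coloring if and only if $a$ is a $\Qdl{X}$-coloring.

At a crossing, write $a_i=a_{\sigma_i}$, $x_i=x_{\sigma_i}$ and $h=g_{\sigma_1^-}$. By \eqref{eq:quadrants} and \eqref{eq:matched} we have $x_1=h(a_1)$, $x_2=h(a_2)$ and
\[
x_3=(h\tri a_2)(a_3),\qquad\qquad x_4=(h\tri a_1)(a_4),
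\]
whereas \eqref{eq:key} gives
\[
x_1\us x_2=(h\tri a_2)(a_1\ast a_2),\qquad\qquad x_2\os x_1=(h\tri a_1)(a_2).
\]
Elements of $G$ are injective. Therefore $x_3=x_1\us x_2$ if and only if $a_3=a_1\ast a_2$, and $x_4=x_2\os x_1$ if and only if $a_4=a_2$. This establishes the bijection.

To write it out, take a path from $R_\infty$ to $\sigma^-$ as in Lemma~\ref{lem:region}. Suppose that it crosses semi-arcs $\tau_1,\dots,\tau_m$ in this order, and put $\epsilon_i=1$ or $-1$ according as it crosses $\tau_i$ along or against the normal. Then $\Phi(\C)(\sigma)=g_{\sigma^-}^{-1}(\C(\sigma))$ becomes
\begin{equation}\label{eq:Phi}
\Phi(\C)(\sigma)=\alpha_{\C(\tau_1)}^{-\epsilon_1}\cdots\alpha_{\C(\tau_m)}^{-\epsilon_m}\bigl(\C(\sigma)\bigr).
\end{equation}

Finally, a Reidemeister move in a disk sends a coloring to the unique coloring of the new diagram that agrees with it outside the disk. At a point of $D$ outside the disk, we can evaluate \eqref{eq:Phi} along a path that misses the disk. Hence colorings that agree outside the disk have images that agree there, and $\Phi$ commutes with the move. \qed

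\begin{remark}\label{rem:same}
Formula \eqref{eq:Phi} is the formula obtained in \cite[Subsection~4.3]{it} for the map called $\Phi$ there. So our bijection is theirs, and their results about it, including those on homotopy invariants (which we do not reprove), apply unchanged. By Lemma~\ref{lem:actions}, $\tri$ extends to a right action on $G$ of the associated group
\[
\mathrm{As}(\Qdl{X})=\langle\, X\mid ab=b\,(a\ast b)\,\rangle .
\]
The recursively defined map of \cite[Subsection~4.2]{it} then has the closed form $\psi(p,a)=(\id\tri p)(a)$, as the second identity in \eqref{eq:key} shows.
\end{remark}

\section{Cocycle invariants}\label{sec:ci}

Let $Y$ be an $X$-set and $A$ an abelian group. A map $\theta\colon Y\times X^n\to A$ is an \emph{$n$-cocycle} if it vanishes whenever two adjacent entries from $X$ are equal, and if
\begin{multline*}
\sum_{i=1}^{n+1}(-1)^i\bigl(\theta(p;x_1,\dots,x_{i-1},x_{i+1},\dots,x_{n+1})\\
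-\theta(p\cdot x_i;\,x_1\us x_i,\dots,x_{i-1}\us x_i,\,x_{i+1}\os x_i,\dots,x_{n+1}\os x_i)\bigr)=0
\end{multline*}
for all arguments. When $Y$ is a point we omit $p$, and $\theta$ is a \emph{biquandle cocycle}. When $X$ is a quandle, $\theta$ is a \emph{shadow quandle cocycle}. For $n=2$, the \emph{weight} of a coloring $\C$ is
\[
W_\theta(\C)=\sum\pm\,\theta\bigl(r(\sigma_1^-);\C(\sigma_1),\C(\sigma_2)\bigr),
\]
summed over the crossings with their signs, where $r$ is given by Lemma~\ref{lem:region}. The cocycle invariant is the multiset of these weights. For $Y=G$ we take $p_0=\id$.

\begin{theorem}\label{thm:ci}
Let $\theta\colon X^n\to A$ be a biquandle cocycle. Then
\[
\hat\theta(g;a_1,\dots,a_n)=\theta\bigl(g(a_1),\dots,g(a_n)\bigr)
\]
is a shadow quandle cocycle for the $\Qdl{X}$-set $(G,\tri)$. If $n=2$, then $W_\theta(\C)=W_{\hat\theta}(\Phi(\C))$ for every $\C\in\Col{X}{D}$.
\end{theorem}

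\begin{proof}
The vanishing condition is inherited from $\theta$. By \eqref{eq:key}, the alternating sum for $\hat\theta$ at $(g;a_1,\dots,a_{n+1})$ equals, term by term, the one for $\theta$ at $(g(a_1),\dots,g(a_{n+1}))$. At a crossing, in the notation of the preceding proof, $\hat\theta(h;a_1,a_2)=\theta(x_1,x_2)$.
\end{proof}

Pulling $\hat\theta$ back along $p\mapsto\id\tri p$ recovers \cite[Theorem~5.1]{it}, where the regions are colored by $\mathrm{As}(\Qdl{X})$. In the form above, the set of region colors is finite whenever $X$ is.

\section{For surface links}\label{sec:surface}

A diagram $D$ of an oriented surface link in $\R^4$ is a generic projection to $\R^3$ together with over/under information. Its singular set consists of double curves and finitely many triple points and branch points. The components of the nonsingular part are the \emph{semi-sheets}, and the orientation gives each of them a normal direction. A small disk transverse to a double curve meets $D$ as in Figure~\ref{fig:crossing}. An \emph{$X$-coloring} is a map from the semi-sheets to $X$ that satisfies \eqref{eq:coloring} in every such disk; see \cite{kkkl}.

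\begin{theorem}[Ishikawa--Tanaka]\label{thm:surface}
For every biquandle $X$ and every diagram $D$ of an oriented surface link, formula \eqref{eq:Phi} defines a bijection $\Col{X}{D}\to\Col{\Qdl{X}}{D}$. It commutes with the bijections of colorings induced by Roseman moves.
\end{theorem}

\begin{proof}
The space $\R^3$ is simply connected. A generic homotopy of paths in it misses the triple points and branch points, and passes through the double curves transversely. So only the two changes in the proof of Lemma~\ref{lem:region} occur, and that lemma holds with semi-sheets in place of semi-arcs. The proof of Theorem~\ref{thm:main} uses the diagram only through that lemma and the relations \eqref{eq:quadrants} and \eqref{eq:coloring}, so it applies as written. For a Roseman move, use paths that miss the ball in which the move takes place.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bac} D.~Bachiller, \emph{Solutions of the Yang--Baxter equation associated to skew left braces, with applications to racks}, arXiv:1611.08138.

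\bibitem{bgpr} C.~Blanchet, N.~Geer, B.~Patureau-Mirand and N.~Reshetikhin, \emph{Holonomy braidings, biquandles and quantum invariants of links with $SL_2(\mathbb{C})$ flat connections}, arXiv:1806.02787.

\bibitem{fjk} R.~Fenn, M.~Jordan-Santana and L.~Kauffman, \emph{Biquandles and virtual links}, Topology Appl. \textbf{145} (2004), 157--175.

\bibitem{is} K.~Ishikawa, \emph{Knot quandles vs.\ knot biquandles}, Internat. J. Math. \textbf{31} (2020).

\bibitem{it} K.~Ishikawa and K.~Tanaka, \emph{Quandle colorings vs.\ biquandle colorings}, arXiv:1912.12917. Numbering refers to the version dated March 5, 2020.

\bibitem{joy} D.~Joyce, \emph{A classifying invariant of knots, the knot quandle}, J. Pure Appl. Algebra \textbf{23} (1982), 37--65.

\bibitem{kam} S.~Kamada, \emph{Surface-knots in 4-space}, Springer Monographs in Mathematics, Springer, 2017.

\bibitem{kkkl} S.~Kamada, A.~Kawauchi, J.~Kim and S.~Y.~Lee, \emph{Biquandle cohomology and state-sum invariants of links and surface-links}, arXiv:1803.03137.

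\bibitem{leb} V.~Lebed, \emph{Applications of self-distributivity to Yang--Baxter operators and their cohomology}, arXiv:1801.08315.

\bibitem{lv1} V.~Lebed and L.~Vendramin, \emph{Homology of left non-degenerate set-theoretic solutions to the Yang--Baxter equation}, Adv. Math. \textbf{304} (2017), 1219--1261.

\bibitem{lv2} V.~Lebed and L.~Vendramin, \emph{On structure groups of set-theoretic solutions to the Yang--Baxter equation}, arXiv:1707.00633.

\bibitem{lyz} J.-H.~Lu, M.~Yan and Y.-C.~Zhu, \emph{On the set-theoretical Yang--Baxter equation}, Duke Math. J. \textbf{104} (2000), 1--18.

\bibitem{mat} S.~V.~Matveev, \emph{Distributive groupoids in knot theory}, Mat. Sb. (N.S.) \textbf{119} (1982), 78--88.

\bibitem{mur} T.~Murao, \emph{A relationship between multiple conjugation quandle/biquandle colorings}, arXiv:1802.03295.

\bibitem{nik} I.~Nikonov, \emph{The crossing and the arc from the topological viewpoint}, arXiv:2504.18836.

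\bibitem{sol} A.~Soloviev, \emph{Non-unitary set-theoretical solutions to the quantum Yang--Baxter equation}, Math. Res. Lett. \textbf{7} (2000), 577--596.

\end{thebibliography}

\end{document}
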